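\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[numbers, comma]{natbib}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\newcommand{\df}[1]{\textit{#1}}

\title{Feedback as Mechanism Design in Dynamic Contests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize what interim feedback can achieve in a dynamic all-pay auction with any number of players, private values, and convex, superlinear costs. The designer cannot change the prize, restrict bids, or exclude anyone. We show that, as feedback becomes frequent, the attainable outcomes are exactly those of direct mechanisms that give the prize to a highest bidder and in which no player gains by misreporting or quitting. Public announcements and sequential equilibrium suffice. With a known common value, feedback approaches first-best effort, and for strictly convex costs it does so only if costs are superlinear. With i.i.d.\ private values, it approaches the optimal mechanism as the number of players $n$ grows. Under the cost function $r^p$, optimal feedback yields total effort of order $n^{1-1/p}$, while total effort without feedback is bounded.
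\end{abstract}

\section{Introduction}

The organizer of a contest often has little control over its rules. A patent goes to one firm, a vacancy to one employee, and a title to whoever has the best score. The organizer does, however, see how the contestants are progressing, and can decide what to tell them. How much is this instrument worth, compared with the power to write the rules?

\citet*{goel} study feedback in an all-pay auction with two players, two stages, a known prize and linear costs. For partition and rank policies, and equilibria with pure first-stage bids, they find that feedback has no effect on expected total bids. They propose convex costs and private types as the next cases to study. We allow both, together with any number of players and stages and arbitrary feedback policies. The rules stay fixed: everyone pays for his bids, and the highest total wins.

Our main result is an \df{equivalence result}. Imagine a much more powerful designer, who collects reports of the players' values, prescribes their bids stage by stage, breaks ties as she likes, and disqualifies anyone who disobeys. She must only give the prize to a highest bidder, and she must respect the players' freedom to lie and to quit. No feedback policy can do more than this designer. We show that, if costs are superlinear and there are many stages, public feedback can do approximately everything that she can.

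The equivalence lets us solve for optimal feedback in two leading cases. With a known common value, feedback approaches the highest effort that any voluntary scheme can buy with the prize. With i.i.d.\ private values and many players, it approaches the effort of the optimal mechanism, even one that can split or withhold the prize or give it to a low bidder. The gains are large. With quadratic costs, a unit prize and $n$ players, expected total effort is at most $3$ in every equilibrium without feedback, and approaches $\sqrt n$ with feedback.

The difficulty is that the designer cannot disqualify anyone. A player who disobeys must be outbid by his opponents, who may be much weaker and may have to spend more than the prize is worth. They would refuse if they knew what they were being asked to do. We therefore add to equilibrium play a family of rare escalations, in which each further step is far less likely than the one before. A player who is asked for one more step believes that it is his last and that he will win. Any punishment can be hidden among these events. Near the deadline there is no time left to punish, but superlinear costs then make a small lead safe.

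Two qualifications apply. As is usual in information design, the designer selects the equilibrium. Also, the characterization concerns frequent feedback: for a fixed number of stages we obtain only an upper bound.

\subsection*{Literature review}

The closest paper is \citet*{goel}. Feedback in two-stage tournaments with noisy output is studied by \citet*{aoyagi}, \citet*{ederer} and \citet*{goltsman}, and disclosure between sequential movers by \citet*{hinnosaar}. \citet*{ely23} and \citet*{ely26} derive optimal dynamic contests in which effort produces random successes. Their designer chooses how to allocate the prize as well as what to disclose. Ours chooses only what to disclose.

Convex costs are known to work against winner-take-all contests (\citet*{moldovanu}; \citet*{fang}). The remedies in the literature change the rules. \citet*{letina} optimize the prizes and the success function, and \citet*{zhang} characterizes the optimal mechanism under private information. We show that feedback can substitute for such changes. \citet*{pavlov} studies mediated communication before a static all-pay auction, where the mediator cannot react to bids.

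Our construction borrows several ideas. \citet*{myerson86} and \citet*{sugaya} analyze which threats a mediator can make credible in multistage games; see also \citet*{salcedo} and \citet*{makris}. That undetectable deviations make sequential rationality easy to obtain is familiar from \citet*{sekiguchi}. The escalations combine the dollar auction of \citet*{shubik} with a chain of beliefs like that of \citet*{rubinstein}. Safe leads appear in the patent races of \citet*{fudenberg} and \citet*{harris}. Encrypting public announcements with keys supplied by the players follows \citet*{lehrer}. The general theory of mediation does not tell us which threats are credible in a given game. Our contribution is to show that in an all-pay contest they are strong enough to replace disqualification, and to derive the consequences for optimal feedback.

Section 2 sets up the model. Section 3 proves the equivalence result and applies it to known and private values. Section 4 concludes.

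\section{Model}

\subsection{Multi-stage all-pay auction}

There are $n\ge2$ players and one prize. Player $i$ privately knows his value $v_i$, which lies in a finite set $V_i\subset[1,\bar v]$. The profile $v$ is drawn from a common prior with full support on $\prod_iV_i$. Values may be asymmetric and correlated.

The contest lasts one unit of time, divided into $T$ stages. In stage $t$, the players simultaneously choose \df{rates} $r_{it}\ge0$. Player $i$'s \df{total bid} (or effort) and his \df{cost} are
$$x_i=\frac1T\sum_{t=1}^Tr_{it},\qquad k_i=\frac1T\sum_{t=1}^Tc(r_{it}),$$
where $c$ is convex and strictly increasing, with $c(0)=0$. The player $w$ with the highest total wins, and ties are broken uniformly. Player $i$'s payoff is $v_i1\{w=i\}-k_i$. Dividing this payoff by $v_i$ gives the usual model of private abilities.

\begin{assumption}\label{ass:super}
Costs are superlinear: $c(r)/r\to\infty$ as $r\to\infty$.
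\end{assumption}

We write $\rho=c^{-1}(1)$. By convexity, for $0<\lambda\le1$, adding $y$ to one's total within at most $\lambda T$ stages costs at least
\begin{equation}\label{eq:jensen}
\lambda\,c(y/\lambda)\ \ge\ c(y).
\end{equation}
Under Assumption \ref{ass:super}, the left side tends to infinity as $\lambda\to0$ for each $y>0$.

\subsection{Feedback policy}

The designer observes the rates but not the values. She commits to a \df{feedback policy}, which after each stage $t<T$ sends each player a message. Messages may depend measurably on all past rates and on her own random draws. The policy is \df{public} if all players always receive the same message. A player observes only his value, his own rates and his messages, and he can communicate only through his rates.

\subsection{Sequential equilibrium}

Our upper bounds hold for all Bayes--Nash equilibria, pure or mixed. Our constructions are \df{sequential equilibria} in the sense used by \citet*{goel}. That is, strategies are optimal at every information set, and beliefs are limits of the Bayesian beliefs under completely mixed strategies that converge to the equilibrium. In the equilibria we construct, there are finitely many messages and no player ever sees a message that he thought impossible. Bayes' rule therefore determines all beliefs.

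\subsection{Outcomes and mechanisms}

An \df{outcome} specifies, for each value profile, the joint distribution of $(w,(x_i,k_i)_i)$. Two outcomes are \df{$\eta$-close} if, for each value profile, they can be coupled so that
$$\E\Big[1\{w\ne w'\}+\sum_i\big(|x_i-x_i'|+|k_i-k_i'|\big)\Big]\le\eta.$$

\begin{definition}
A \df{mechanism} with $S$ stages maps each profile of reported values to a distribution over recommended rates $(a_{is})\in\mathbb R_+^{n\times S}$ and a winner $w$, such that $w$ has a highest recommended total almost surely. Totals and costs are computed as in the auction with $S$ stages.
\end{definition}

Player $i$ learns $a_{is}$ just before stage $s$, and either follows it or \df{quits}. If he quits, he bears the costs of the earlier stages and gets no prize. A \df{quitting rule} makes this decision as a function of his recommendations so far.

\begin{definition}
A mechanism is \df{incentive compatible (IC)} if, when the others report truthfully and never quit, no type of any player gains by using any report together with any quitting rule.
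\end{definition}

In particular, a truthful player never gains by quitting. This is equivalent to requiring that, for every $s$, almost surely,
\begin{equation}\label{eq:noquit}
\E\Big[v_i1\{w=i\}-\frac1S\sum_{s'\ge s}c(a_{is'})\ \Big|\ v_i,a_{i1},\dots,a_{is}\Big]\ge0.
\end{equation}
Hence the rates in an IC mechanism are almost surely bounded by $\bar r=c^{-1}(S\bar v)\ge\rho$.

Already for $S=1$, IC mechanisms include the equilibria of static all-pay auctions with bid caps, arbitrary menus of permitted bids that contain zero, and arbitrary tie-breaking. Let $X^*$ be the supremum of $\E[\sum_ix_i]$ over IC mechanisms. Let $X_T$ be its supremum over feedback policies and Bayes--Nash equilibria of the $T$-stage auction.

\section{Theoretical Results}

We first state the equivalence result, then construct the policy that proves it, and finally apply it.

\subsection{Equivalence result}

\begin{theorem}\label{thm:main}
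Suppose Assumption \ref{ass:super} holds.
\begin{enumerate}
\item For any $T$ and any feedback policy, every Bayes--Nash equilibrium outcome is the outcome of an IC mechanism.
\item For any IC mechanism, any $\eta>0$ and all sufficiently large $T$, there are a public feedback policy and a sequential equilibrium whose outcome is $\eta$-close to that of the mechanism.
\end{enumerate}
In particular, $X_T\le X^*$ for all $T$, and $X_T\to X^*$.
\end{theorem}

The theorem concerns whole outcomes, so it applies equally to a designer who cares about the highest bid, the winner's identity or the players' welfare. Part 1 is a revelation argument. The next two subsections prepare the proof of part 2, and Assumption \ref{ass:super} is in force throughout them.

\subsection{Equilibrium construction}

The auction will play out a slightly modified version of the mechanism. To leave room for the modification, we first make the incentives to report truthfully strict.

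\begin{definition}
An IC mechanism is \df{strict}, with margin $\kappa>0$, if:
\begin{enumerate}
\item every type's truthful payoff is at least $\kappa$, and exceeds by at least $\kappa$ his payoff from any false report with any quitting rule;
\item at every report profile, each player has a positive probability of being recommended zero in all stages and losing.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:strict}
Every IC mechanism has a strict mechanism arbitrarily close to it in outcome.
\end{lemma}

\begin{proof}
We build one strict mechanism with two stages. Let $\lambda=\bar v^{-2}$, and draw an ordered pair $(i,j)$ of distinct players uniformly. If $i$ reports $u$, he is recommended $c^{-1}(\lambda u^2)\le\rho$ in stage 1, and he wins with probability $\lambda u$. Otherwise $j$ is recommended $\rho$ in stage 2 and wins. All other recommendations are zero. The winner always has a highest total.

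Outside role $i$, a player's report is irrelevant. He pays only when he is sure to win, and then pays $1/2$, so he does not gain by quitting. In role $i$, a player with value $v_i$ gets $\lambda v_i^2/2$ if truthful. If he reports $u$, he gets at most $\max\{0,\lambda(v_iu-u^2/2)\}$. A false report therefore loses at least $\frac\lambda2\min\{1,(v_i-u)^2\}$ in this role. Finally, $j$ is recommended zero and loses whenever $i$ wins. So this mechanism is strict.

Splitting each stage of a mechanism into equal parts with the same rates preserves its outcome. It also preserves incentives, since quitting within an original stage is no better than quitting at its start. We may therefore give the two mechanisms the same number of stages. Run the strict one with probability $\gamma$ and the given one otherwise. Any report and quitting rule can be evaluated in each component separately, so the mixture is strict. As rates are bounded, the outcome changes by $O(\gamma)$.
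\end{proof}

We reserve the first $K=\lceil T/\sqrt{\log T}\rceil$ stages for communication, and note that $K/T\to0$. Given constants $\delta,R,\tau>0$ with $R/\delta$ an integer, let $A=\{0,\delta,2\delta,\dots,R\}$. A \df{path} is a sequence of rates in $A$ for stages $K+1,\dots,T-1$. Stage $t$ is \df{early} if $t\le(1-\tau)T$, and \df{late} otherwise.

The next lemma fits the mechanism into the early stages and gives its winner a lead.

\begin{lemma}\label{lem:main}
Fix a strict mechanism with $S$ stages, margin $\kappa$ and rate bound $\bar r$, and fix $\eta>0$. There are constants $\delta,R,\Delta>0$ and $\tau\in(0,1/4)$ with
\begin{equation}\label{eq:constants}
2\tau\,c\Big(\frac{\Delta}{2\tau}\Big)>\bar v\qquad\text{and}\qquad\tau R>\bar r+c^{-1}(\bar v),
\end{equation}
such that for all large $T$ there is a strict $T$-stage mechanism, with margin $\kappa/2$ and an $\eta$-close outcome, with the following properties. It recommends only paths, with zero rates in the other stages. All rates in late stages are zero, all totals are at most $\bar r$, and the winner's total exceeds every other by at least $\Delta$.
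\end{lemma}

\begin{proof}
Take a small $\sigma\in(0,1/4)$, and a small $\delta\le\sigma\rho/4$ with $\rho/\delta$ an integer. Set $\Delta=\sigma\rho/2$. Assumption \ref{ass:super} gives a $\tau\le\sigma$ that satisfies the first inequality in \eqref{eq:constants}. Then choose a multiple $R$ of $\delta$ that satisfies the second.

Starting at stage $K+1$, replace each original stage with a block of $B=\lfloor(1-3\sigma)T/S\rfloor$ stages. Throughout the block, recommend the original rate rounded down to a multiple of $\delta$. After the last block, recommend $\rho$ to the winner for $\lfloor\sigma T\rfloor$ stages. All other rates are zero. Let $\alpha=BS/T$.

For large $T$ we have $K\le\sigma T$ and $1-4\sigma\le\alpha\le1-3\sigma$. So all positive rates occur by stage $(1-\sigma)T$, and totals are at most $\alpha\bar r+\sigma\rho\le\bar r$. The winner's lead is at least $\rho\lfloor\sigma T\rfloor/T-\delta\ge\Delta$.

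At any stage of block $s$, player $i$'s remaining cost is at most
$$\frac\alpha S\sum_{s'\ge s}c(a_{is'})+\sigma1\{w=i\}.$$
His information is a function of $(v_i,a_{i1},\dots,a_{is})$. By \eqref{eq:noquit}, the conditional expectation of this bound is at most $\alpha v_i+\sigma\le v_i$ times his conditional probability of winning. After the blocks, only the winner has any cost left, and it is at most $\sigma$. So \eqref{eq:noquit} holds in the new mechanism.

Let $\omega$ be the modulus of continuity of $c$ on $[0,\bar r]$, and let $e=4\sigma c(\bar r)+\omega(\delta)$. Given a quitting rule in the new mechanism, consider the original rule that quits at stage $s$ exactly when the given rule quits during block $s$. For any report, the new payoff exceeds the original one by at most $e$. The truthful payoff falls by at most $\sigma$. So the margin is at least $\kappa/2$ if $\sigma+e\le\kappa/2$. Losers who were recommended zero still are.

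Finally, the winner is unchanged, each cost changes by at most $e+\sigma$, and each total changes by at most $4\sigma\bar r+\delta+\sigma\rho$. Taking $\sigma$ and $\delta$ small enough completes the proof.
\end{proof}

From now on these constants are fixed, and $T$ is large enough that
$$c(3R)\le T/2,\qquad \tau T\ge1,\qquad K+1\le(1-\tau)T,\qquad \delta/T\le\Delta.$$
We then choose a small $\eps>0$. Constants in $O(\eps)$ may depend on everything chosen before $\eps$.

\paragraph{Instructions.} In stages $K+1,\dots,T-1$, an instruction is a rate in $A$. In stage $T$ it is \df{stop}, \df{low} or \df{high}. Stop means rate zero. Let $Z$ have distribution function $z^{1/(n-1)}$ on $[0,1]$. Low and high ask the player to spend an amount $z$, that is, to choose the rate $c^{-1}(Tz)$. He draws $z$ from the law of $Z$ conditional on $Z\le1/2$ (low) or on $Z>1/2$ (high). Thus high entails a rate of at least $3R$. To tell a player to \df{fight} is to give him low or high, with probabilities $\Pr[Z\le1/2]$ and $\Pr[Z>1/2]$, independently of everything else.

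\paragraph{Scripts.} A \df{script} gives each player a path and a final instruction. A \df{main script} is a draw from the mechanism of Lemma \ref{lem:main}, with everyone told to stop in stage $T$.

For a path $a$, let $\ell(a)$ be its number of nonzero entries. For $a\ne0$, let $a^-$ be $a$ with its last nonzero entry replaced by zero. Given reports $\hat v$, the designer uses the following \df{escalation scripts}.
\begin{enumerate}
\item $L(i,a)$, for each player $i$ and path $a\ne0$, with probability $\eps^{\ell(a)}$. Player $i$ gets $a$, all others get $a^-$, and everyone is told to stop.
\item $F(a)$, for each path $a$, with probability $\eps^T$. Everyone gets $a$ and is told to fight.
\item $D(i,a)$, for each player $i$ and path $a$, with probability $\bar v\eps^T$. Player $i$ gets $a$. The others get the zero path, except that if $a=0$, one fixed opponent gets $(R,\dots,R)$. The others are told to stop. Player $i$ is told to fight with probability $(\hat v_i-1)/\bar v$, and to stop otherwise.
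\end{enumerate}
These probabilities sum to a number $W=O(\eps)$ that does not depend on the reports. With probability $1-W$, the designer draws a main script.

The $L$ scripts make a player believe that his latest step is his last. The $F$ scripts make effort in the final stage credible. The decoys $D$ make players of every value willing to fight in the same way.

\paragraph{Codewords.} Identify the instructions with the elements of $\mathbb Z_Q$, where $Q=|A|+3$. A \df{key} is an element of $\mathbb Z_Q^T$. Since $Q$ does not depend on $T$ and $(\log K!)/T\to\infty$, we have $K!\ge|V_i|Q^T$ for large $T$. So we can assign to each pair of a report and a key for player $i$ a distinct ordering of the rates $\delta/K,2\delta/K,\dots,\delta$. These orderings are his \df{codewords}.

All codewords add the same amount to the total, at most $\delta K/T$. They all have the same cost, at most $c(\delta)K/T$. When comparing totals below, we subtract this common amount.

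\begin{definition}
A player is \df{compliant} at stage $t>K$ if his first $K$ rates form a codeword and he has followed every instruction before $t$. The \df{escalation policy} works as follows.
\begin{enumerate}
\item Nothing is announced until stage $K$ has ended. If everyone has played a codeword, the designer then draws a script for the reports they encode.
\item If everyone is compliant at stage $t>K$, the instructions for that stage are those of the script. Otherwise every compliant player is instructed $R$ if $t<T$, and high if $t=T$.
\item Before stage $t>K$, the designer publicly announces a vector in $\mathbb Z_Q^n$. If $i$ is compliant, entry $i$ is his instruction plus coordinate $t$ of his key. If not, entry $i$ is an independent uniform draw.
\end{enumerate}
A player is \df{obedient} if he draws a key uniformly, plays the codeword for that key and his true value, and follows all instructions.
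\end{definition}

\subsection{Equilibrium verification}

Throughout this subsection, we consider one player $i$ whose opponents are obedient. We first show that he learns only his own instructions, and that he can never detect a deviation by someone else.

\begin{lemma}\label{lem:beliefs}
Given player $i$'s value and his own rates, every announcement history that he can receive has positive probability. Apart from his own instructions while he is compliant, the announcements are independent of the values, the script and the opponents' totals.
\end{lemma}

\begin{proof}
Obedient opponents are always compliant. Their keys are uniform and independent, and affect neither the instructions nor the totals. Their entries are therefore independent uniform noise, and so is $i$'s entry once he is not compliant. While he is compliant, his instructions form an initial segment of some path $a$ followed by a final instruction. At every report profile, $F(a)$ generates $a$ followed by low or high, and $D(i,a)$ generates $a$ followed by stop, each with positive probability.
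\end{proof}

We give each player the beliefs that Bayes' rule yields when his opponents are obedient. A player who ceases to be compliant learns nothing further. We may thus describe his deviation by a \df{plan}, which is a fixed list of rates for the current and remaining stages. The cost of a plan excludes sunk costs. The next lemma describes what a deviator faces.

\begin{lemma}\label{lem:threat}
The following hold for any value and report of player $i$.
\begin{enumerate}
\item If his rates so far begin a codeword, no plan that fails to complete a codeword and costs at most $\bar v$ can win.
\item If he first disobeys in stage $t$, with $K<t<T$, each opponent follows the script through stage $t$ and then adds at least $(T-t+2)R/T$.
\item Suppose he first disobeys in stage $t>K$ under a main script. If $t$ is early, or if he is not the script's winner, no plan costing at most $\bar v$ can win. In the remaining case, obeying wins at no further cost.
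\end{enumerate}
\end{lemma}

\begin{proof}
In part 2, each opponent plays $R$ for $T-1-t$ stages and at least $3R$ in the last stage.

By \eqref{eq:jensen}, a plan costing at most $\bar v$ adds at most $c^{-1}(\bar v)$. In part 1, and in part 3 with $t$ early, $i$'s total before the plan is at most $\bar r$, while his opponents end at $\tau R$ or more. By \eqref{eq:constants}, he loses.

If $t$ is late, at most $2\tau T$ stages remain. A player who is not the script's winner trails by at least $\Delta$. By \eqref{eq:jensen} and \eqref{eq:constants}, closing this gap costs more than $\bar v$. The script's winner is ahead, and all remaining scripted rates are zero.
\end{proof}

We now check incentives, working backward from the last stage.

\begin{proposition}\label{prop:last}
Let $\eps$ be small, and suppose player $i$ is compliant at stage $T$. If he is told to stop, rate zero is optimal whatever his report. If he is told to fight, an optimal rate exists. If moreover his report was truthful, every expenditure $z\in[0,1]$ is optimal.
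\end{proposition}

\begin{proof}
Let $a$ be his path, and suppose first that he is told to stop. In every script consistent with this, he either wins for sure at rate zero or trails some opponent by at least $\delta/T$. For $D(j,0)$, this uses the fact that the path $(R,\dots,R)$ adds at least $\tau R>c^{-1}(\bar v)$, while fighting adds at most $\rho$. So a positive rate below $\delta$ is wasted. A rate that costs more than $\bar v$ is also unprofitable.

Consider any other positive rate. It costs at least $c(\delta)/T$. It does not change the winner under a main script, by Lemma \ref{lem:threat}, or under $L(i,a)$. We claim that all other scripts together have conditional probability $O(\eps)$. If $a\ne0$, then $L(i,a)$ has probability $\eps^{\ell(a)}$, while every other escalation script that gives him $a$ has probability $O(\eps^{\ell(a)+1})$. If $a=0$, strictness implies that main scripts give him $a$ with probability bounded away from zero. This proves the claim, so the gain is $O(\eps)$ and rate zero is optimal.

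Suppose next that he is told to fight. The script is $F(a)$ or $D(i,a)$, in the odds $1:(\hat v_i-1)$. Under $F(a)$, all players are level, and the highest expenditure among his opponents is uniform on $[0,1]$. Under $D(i,a)$, he wins for sure if $a\ne0$, and he cannot win at a cost of at most $\bar v$ if $a=0$. Spending $z\le\bar v$ therefore yields
$$\frac{v_i}{\hat v_i}\min\{z,1\}+v_i\Big(1-\frac1{\hat v_i}\Big)1\{a\ne0\}-z,$$
and spending more yields a negative payoff. The maximum is attained on $[0,1]$. If $\hat v_i=v_i$, the payoff is constant there.
\end{proof}

The next step is the central one. It shows that a player follows every sequence of instructions, including those that are really punishments of someone else.

\begin{proposition}\label{prop:obey}
Let $\eps$ be small. If player $i$ reported truthfully and is compliant at stage $t>K$, it is optimal for him to follow all remaining instructions.
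\end{proposition}

\begin{proof}
We use backward induction, with Proposition \ref{prop:last} covering $t=T$. Let $t<T$, and let $h$ be his sequence of instructions up to and including the one for stage $t$. By induction, it suffices to compare obeying forever with an arbitrary plan that disobeys now.

\medskip\noindent\textbf{Case 1: $h\ne0$.} We make the comparison separately for the two kinds of script.

Condition first on a main script, if one is consistent with $h$. The probability $1-W$ does not depend on the reports, so the conditional distribution is that of the mechanism in Lemma \ref{lem:main}. If $t$ is early, obeying yields at least zero by \eqref{eq:noquit}, and the plan yields at most zero by Lemma \ref{lem:threat}. If $t$ is late, that lemma shows that obeying is at least as good under each main script.

Condition now on an escalation script. Let $\bar h$ be $h$ followed by zeros. The script $L(i,\bar h)$ has probability $\eps^{\ell(\bar h)}$. Every other escalation script consistent with $h$ has probability $O(\eps^{\ell(\bar h)+1})$. Indeed, it is one of the following:
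\begin{itemize}
\item $L(i,a)$, where $a$ extends $h$ and has a further nonzero entry;
\item $L(j,a)$ with $j\ne i$, where $a^-$ extends $h$, so that $\ell(a)\ge\ell(\bar h)+1$;
\item an $F$ or $D$ script, whose probability is $O(\eps^T)$.
\end{itemize}
So $L(i,\bar h)$ has conditional probability $1-O(\eps)$.

Under $L(i,\bar h)$, obeying wins and yields at least $v_i-c(R)/T$. Let $y$ be $i$'s total before stage $t$, and let $s=T-t+1\ge2$ be the number of stages left. Each opponent's scripted total through stage $t$ is at least $y-R/T$. By part 2 of Lemma \ref{lem:threat}, if $i$ disobeys, each opponent ends at or above
$$y-\frac RT+(s+1)\frac RT=y+\frac{sR}T.$$
To win, the plan must average a rate of at least $R$ over $s$ stages, which costs at least $2c(R)/T$. Since $v_i\ge1\ge2c(R)/T$, the plan yields at most $v_i-2c(R)/T$, whether it wins or loses. So obeying is better by at least $c(R)/T$.

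Under any other script, the plan yields at most $\bar v$ and obeying yields at least $-c(R)-1$. For small $\eps$, obeying is therefore better conditional on an escalation script, uniformly over plans.

\medskip\noindent\textbf{Case 2: $h=0$.} Obeying is free in the current stage and optimal afterward, so it yields at least zero. We show that every plan yields at most zero.

After he disobeys, his opponents end at least $3R/T$ above his current total under every script. So a plan costing less than $c(3R/T)$ never wins. A plan costing more than $\bar v$ yields a negative payoff. Any other plan loses under every main script consistent with $h$, by Lemma \ref{lem:threat}: if $t$ is late, a player whose path is still zero is not the script's winner. By strictness, main scripts have conditional probability $1-O(\eps)$. The plan thus yields at most $O(\eps)-c(3R/T)<0$.
\end{proof}

Since disobedience is no better than disqualification, the reporting incentives of the mechanism carry over to the auction.

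\begin{proposition}\label{prop:report}
Let $T$ be large and $\eps$ small. In any stage $t\le K$, if player $i$'s rates so far begin a codeword for his true value, it is optimal to complete any such codeword.
\end{proposition}

\begin{proof}
The key does not affect his payoff, and all codewords cost the same. Ignore this cost for now, and let $U\ge\kappa/2$ be his truthful payoff in the mechanism of Lemma \ref{lem:main}. Reporting truthfully and obeying yields $U+O(\eps)$.

Take a false report and any continuation strategy. Under a main script, Lemma \ref{lem:threat} shows that a first disobedience in an early stage is no better than quitting, and one in a late stage is no better than obeying. His expected payoff conditional on a main script is thus at most what the false report earns with some quitting rule. This is at most $U-\kappa/2$, so his overall payoff is at most $U-\kappa/2+O(\eps)$.

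Failing to complete a codeword yields a continuation payoff of at most zero, by Lemma \ref{lem:threat}. Completing a truthful one yields at least $\kappa/2-O(\eps)-c(\delta)K/T$, which is positive.
\end{proof}

It remains to specify what a player does after his own deviations. With continuous bids and possible ties, we must check that best responses exist.

\begin{lemma}\label{lem:exist}
For small $\eps$, player $i$ has an optimal continuation strategy at every information set that follows a departure from obedience.
\end{lemma}

\begin{proof}
Suppose he is not compliant, or his rates begin no codeword. His opponents' totals no longer depend on his rates. They all play high in the last stage, so their highest total has no atoms. His payoff is continuous in his plan, and negative if the plan costs more than $\bar v$. Hence an optimal plan exists.

Suppose he is compliant but has reported falsely. Proposition \ref{prop:last} covers stage $T$, and we proceed backward. For $K<t<T$, let $\phi(r)$ be his best payoff from the current rate $r$, computed as if this rate triggered the punishment. As above, $\phi$ attains a maximum. It is his true payoff for every $r$ other than the instruction.

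At the instructed rate, his true payoff is attained by induction, and it is at least $\phi(r)$. To see this, note that he can obey now and then use the same plan. His opponents' totals are then stochastically no higher, because scripted rates are at most $R$ and every final instruction is at most high. So his true payoff also attains a maximum.

Finally, suppose $t\le K$ and his rates begin only codewords for false reports. By Lemma \ref{lem:threat}, he need only compare finitely many codewords with bidding zero forever.
\end{proof}

We can now prove the equivalence result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For part 1, fix an equilibrium. Define a $T$-stage mechanism that draws rates and a winner from their equilibrium distribution at the reported values. Take any false or true report and any quitting rule. In the auction, the player can imitate the reported type until the rule tells him to quit, and bid zero from then on. This earns at least what the report and rule earn in the mechanism. It is not a profitable deviation, so the mechanism is IC.

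For part 2, apply Lemmas \ref{lem:strict} and \ref{lem:main}, each with error $\eta/3$, and use the escalation policy. Let each player be obedient, and let him play as in Lemma \ref{lem:exist} after any departure of his own. Propositions \ref{prop:last}--\ref{prop:report} show that these strategies are optimal at every information set.

For consistency, let every player tremble to a full-support distribution of rates with probability $1/m$ at each information set. By Lemma \ref{lem:beliefs}, whatever a player observes has positive probability when his opponents do not tremble. His Bayesian beliefs therefore converge in total variation to the specified ones as $m\to\infty$.

With probability $1-O(\eps)$, play consists of the codewords followed by a main script. The codewords' contributions to totals and costs vanish as $T\to\infty$. In the remaining event, totals and costs are bounded independently of $\eps$. For large $T$ and small $\eps$, these two effects add an error of at most $\eta/3$.
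\end{proof}

\subsection{Known values}

Suppose all players are known to value the prize at $1$. In any scheme in which a player can secure a payoff of zero, expected costs sum to at most $1$. By Jensen's inequality, expected total effort is then at most
$$X^{FB}=n\,c^{-1}(1/n).$$
With linear costs, the all-pay auction reaches this bound without feedback, so feedback has nothing to add. With strictly convex costs, reaching it requires all players to exert nearly the same effort, even though a slightly higher effort would win the prize. Feedback can sustain this exactly when costs are superlinear.

\begin{theorem}\label{thm:known}
Suppose $V_i=\{1\}$ for all $i$. If Assumption \ref{ass:super} holds, then $X_T\to X^{FB}$. If $c$ is strictly convex and Assumption \ref{ass:super} fails, then $\sup_TX_T<X^{FB}$.
\end{theorem}

\begin{proof}
Let $x^*=c^{-1}(1/n)$. The one-stage mechanism that recommends $x^*$ to everyone and draws the winner uniformly is IC. The first claim follows from Theorem \ref{thm:main}.

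For the second, let $\gamma=\lim_{r\to\infty}c(r)/r<\infty$, so that $c$ is $\gamma$-Lipschitz. Suppose expected total effort tends to $X^{FB}$ along some sequence of stage numbers, policies and equilibria. Let $g$ be a subgradient of $c$ at $x^*$. The function $d(x)=c(x)-c(x^*)-g(x-x^*)$ is convex, nonnegative, and zero only at $x^*$. Since $\sum_i\E[c(x_i)]\le1=nc(x^*)$,
$$\sum_i\E[d(x_i)]\le g\Big(X^{FB}-\sum_i\E[x_i]\Big)\to0.$$
So every $x_i$ tends to $x^*$ in probability. In each equilibrium, some player wins with probability at most $1/2$. Let him add $1/(4\gamma)$ to his total in the last stage. No one can react, the extra cost is at most $1/4$, and he wins with probability tending to one. This deviation is eventually profitable, a contradiction.
\end{proof}

\subsection{Private values}

Now let values be i.i.d., equal to $u_l$ with probability $f_l>0$, where $1\le u_1<\dots<u_J\le\bar v$. Let $X^{OPT}_n$ be the supremum of expected total effort over \emph{all} Bayesian incentive compatible and interim individually rational schemes that award at most one prize. Such a scheme may divide the prize, withhold it, or give it to a low bidder.

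Theorem \ref{thm:main} leaves feedback with one essential handicap, which is that the winner must have the highest total. In a large contest individual efforts are small, so the chosen winner can overtake the others cheaply.

\begin{theorem}\label{thm:private}
Suppose Assumption \ref{ass:super} holds, and fix the distribution of values. There is a constant $C$ such that, for all large $n$,
$$\big(1-C\,c^{-1}(1/n)\big)X^{OPT}_n\ \le\ \lim_{T\to\infty}X_T\ \le\ X^{OPT}_n.$$
In particular, the ratio of optimal feedback to the optimal mechanism tends to one.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} the limit is $X^*$, and $X^*\le X_n^{OPT}$ by definition. For the lower bound, we first bound $X_n^{OPT}$ by the standard argument of \citet*{myerson81}.

In any scheme, let $q_l$ be the expected prize share of type $u_l$, averaged over players, and set $q_0=0$. Incentive compatibility and individual rationality imply that $q$ is nondecreasing and that the average expected cost of type $u_l$ is at most
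$$P_l(q)=\sum_{m\le l}u_m(q_m-q_{m-1}).$$
Feasibility gives $n\sum_lf_lq_l\le1$, and adding a constant to $q_1,\dots,q_J$ raises every $P_l$. By Jensen's inequality,
$$X_n^{OPT}\le\bar X_n=\max\Big\{n\sum_lf_l\,c^{-1}(P_l(q)):\ 0\le q_1\le\dots\le q_J,\ \ n\sum_lf_lq_l=1\Big\}.$$
Let $q$ attain the maximum. Put $\underline f=\min_lf_l$ and $\theta=(1-\underline f)^{n-1}$, and define $q'_l=(1-\theta)q_l+\theta/n$.

By the theorem of \citet*{border}, a vector $q'\ge0$ gives the interim winning probabilities of a symmetric rule that awards at most one prize if and only if
$$n\sum_{l\in Y}f_lq_l'\le1-f(Y^c)^n\qquad\text{for every set $Y$ of types},$$
where $f(Y^c)$ is the probability of the complement of $Y$. When $Y$ is empty or contains all types, the two sides are equal. Otherwise $f(Y^c)\le1-\underline f$, and the left side is at most $1-\theta f(Y^c)\le1-f(Y^c)^n$. So such a rule exists, and it always awards the prize.

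Write $P_l'=P_l(q')$. Then
$$P_l'\ge(1-\theta)P_l(q)\qquad\text{and}\qquad q_l'\le P_l'\le\bar vq_l'\le\frac{\bar v}{n\underline f}.$$
Let $\hat r=c^{-1}(2\bar v/(n\underline f))$ and $S=\lfloor\rho/\hat r\rfloor$, which is at least $2$ for large $n$. Define an $S$-stage mechanism that draws the winner by the rule above. In the first $S-1$ stages, a player who reports $u_l$ is recommended the rate $r_l$ given by
$$(1-1/S)\,c(r_l)=P_l'-q_l'/S.$$
In the last stage, the winner is recommended $\rho$ and the others zero. The bounds above give $c^{-1}(P_l')\le r_l\le\hat r\le\rho/S$. Hence the winner has a highest total.

A player who reports $u_l$ and never quits wins with probability $q_l'$ and has expected cost $P_l'$. Since $q'$ is nondecreasing, the definition of $P'_l$ makes the truthful report optimal and its payoff nonnegative. Quitting before the last stage yields at most zero. Quitting in the last stage saves only the winner's cost of $1/S$, and forfeits his prize. So the mechanism is IC. By concavity of $c^{-1}$,
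$$X^*\ge(1-1/S)\,n\sum_lf_l\,c^{-1}(P_l')\ge(1-1/S)(1-\theta)\bar X_n.$$
Concavity also gives $1/S\le2\hat r/\rho=O(c^{-1}(1/n))$ and $c^{-1}(1/n)\ge\rho/n$. As $\theta$ is exponentially small, the claim follows.
\end{proof}

For $c(r)=r^p$ with $p>1$, rescaling $q$ by $n$ shows that $\bar X_n=n^{1-1/p}\bar X_1$. Optimal feedback therefore yields $(1+o(1))\bar X_1n^{1-1/p}$, where $\bar X_1$ is the value of a finite concave program.

\subsection{No feedback}

Without feedback, adding players does little for total effort. Combined with the results above, this shows that feedback can raise effort by an unbounded factor.

\begin{proposition}\label{prop:none}
Let $c(r)=r^p$ with $p>1$, and let values be independent. Then $\lim_{T\to\infty}X_T\ge n^{1-1/p}$. Without feedback, for all $n$ and $T$, every Bayes--Nash equilibrium has expected total effort at most $(p+1)\bar v^{1/p}$.
\end{proposition}

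\begin{proof}
The mechanism in the proof of Theorem \ref{thm:known} is IC for any values of at least $1$. This gives the first claim.

Without feedback, totals are independent across players. Almost every plan that a player uses is a best response, so it earns at least zero and costs at most $\bar v$. Ties for the highest total have probability zero, since otherwise some player would gain by slightly raising his last rate.

Let $H(y)=\sum_j\Pr[x_j\ge y]$. For each $i$ and almost every positive realization $y$ of $x_i$,
$$y^p\le\bar v\prod_{j\ne i}\Pr[x_j<y]\le\bar v\,e^{1-H(y)}.$$
Fix $x>0$ with $H(x)>0$. Then $H(x)$ is the supremum of $H(y)$ over such realizations $y\ge x$ of all the players. So $H(x)\le1+\log(\bar v/x^p)$. Also $H(x)=0$ for $x>\bar v^{1/p}$. Therefore
$$\sum_i\E[x_i]=\int_0^\infty H(x)\,dx\le\int_0^{\bar v^{1/p}}\Big(1+\log\frac{\bar v}{x^p}\Big)dx=(p+1)\bar v^{1/p}.\qedhere$$
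\end{proof}

\section{Conclusion}

We have characterized the outcomes that frequent feedback can produce in an all-pay contest with superlinear costs and private values. Three constraints remain: players can lie, players can quit, and the highest total wins. Subject to these, a designer who only makes public announcements is as powerful as one who writes the rules. She approaches first-best effort when the value of the prize is known, and the optimal mechanism when many players have i.i.d.\ private values.

Several questions remain open. Our policy uses many stages, so the optimal policy for a small fixed number of stages is still unknown. It relies on exact observation of bids, and noisy output would call for a different way to detect deviations. We also do not show that the desired equilibrium is unique. Finally, the bounds obtained here give a benchmark for asking how much simple policies, such as leaderboards and cutoffs, leave on the table.

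\end{document}
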